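\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[ISDEs for Airy random point fields by comparison of gaps]
{Infinite-dimensional stochastic differential equations for Airy random point
fields: a short proof by comparison of gaps}
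\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta=1,2,4$, Osada and Tanemura constructed a diffusion reversible with
respect to the Airy$_\beta$ random point field, and showed that its labeled
version is the pathwise unique strong solution of an infinite-dimensional
stochastic differential equation (ISDE). We give a short proof of this theorem.
It works for every $\beta\ge1$ and gives uniqueness in a larger class.
The gaps of the solution are the decreasing limits of the gaps of finite Dyson
Brownian motions, and the key step is a Gronwall estimate for one sum of inverse
squares. We use no correlation functions, no asymptotics of Hermite polynomials,
and no general theory of ISDEs.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:1}

For $\beta=1,2,4$, the ordered eigenvalues $\lambda_1>\dots>\lambda_N$ of the
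Gaussian orthogonal, unitary, and symplectic ensembles have a density
proportional to
\[
\prod_{j<k}(\lambda_j-\lambda_k)^\beta
\exp\Big(-\frac\beta4\sum_{k=1}^N\lambda_k^2\Big).
\]
This expression defines a log-gas for other values of $\beta$ as well. We fix an
arbitrary $\beta\ge1$ throughout.

The top of the spectrum lies near $2\sqrt N$. The soft-edge scaling
$\lambda=2\sqrt N+N^{-1/6}x$ leads to the probability measure $\mu^N$ on
$\W_N=\{x_1>\dots>x_N\}$ given by
\begin{equation}\label{e:muN}
\mu^N(dx)\propto\prod_{j<k}(x_j-x_k)^\beta
\exp\Big(-\beta\sum_{k=1}^N\big(N^{1/3}x_k+\tfrac\eps2x_k^2\big)\Big)dx,
\qquad \eps=\tfrac12N^{-1/3}.
\end{equation}
Its limit is the Airy$_\beta$ random point field (RPF). Put
$I_k^n(x)=\sum_{j\le n,\,j\ne k}(x_k-x_j)^{-1}$. The measure $\mu^N$ is
reversible for Dyson's Brownian motion
\begin{equation}\label{e:XN}
dX_k^N=dB_k+b_k^N(X^N)\,dt,\qquad
b_k^N(x)=\frac\beta2\big(I_k^N(x)-N^{1/3}-\eps x_k\big),
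\end{equation}
where the $B_k$ are independent standard Brownian motions.

Osada and Tanemura \cite{OT} identified the limit of \eqref{e:XN} as the ISDE
\begin{equation}\label{e:Airy}\tag{\textsf{Airy}}
dX_k=dB_k+\frac\beta2\lim_{r\to\infty}
\Big(\sum_{j\ne k,\ |X_j|<r}\frac1{X_k-X_j}
-\int_{|s|<r}\frac{\hat\varrho(s)}{-s}\,ds\Big)dt,\qquad k\in\N,
\end{equation}
where $\hat\varrho(s)=\pi^{-1}\sqrt{-s}\,1_{\{s<0\}}$. For $\beta=1,2,4$, they
constructed a diffusion reversible with respect to the Airy$_\beta$ RPF, showed
that its labeled version solves \eqref{e:Airy}, and proved that this solution is
strong and unique in a certain class. Their proof has two large components. The
first is a set of bounds on correlation functions, uniform in $N$, derived from
Plancherel--Rotach asymptotics. The second is a general theory of quasi-Gibbs
measures, logarithmic derivatives, and tail $\sigma$-fields
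\cite{O96,O12,O13,OT20}. Our aim is to prove their theorem with neither.

Other parts of the picture are known for general $\beta$. Landon \cite{La}
proved that the stationary solutions of \eqref{e:XN} converge for $\beta\ge1$,
and obtained a time-integrated form of the limit equation. Gorin, Xu, and Zhang
\cite{GXZ} and Huang and Zhang \cite{HZ} constructed and characterized the
limit, the Airy$_\beta$ line ensemble, for all $\beta>0$. Recently S.~Osada
\cite{SO} constructed the reversible diffusion and weak solutions of
\eqref{e:Airy} for all $\beta>0$ by Dirichlet form methods. To our knowledge,
strong existence and pathwise uniqueness were known only for $\beta=1,2,4$,
through \cite{OT}.

The work closest to ours in method is that of Tsai \cite{Ts} on the bulk
equation. He discovered that the gaps between neighboring particles satisfy a
comparison principle, and he organized his proof around the solution with the
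greatest gaps. We take both ideas from him. His estimates, and their extension
by Assiotis and Li \cite{AL}, rely on a two-sided configuration with a positive
mean gap, which is not available at the edge.

Our argument runs as follows. Keep the top $n$ particles, delete all the others,
and drop the confining force. The gaps of the resulting system $Z^n$ decrease as
$n$ grows, and they dominate the gaps of every solution of \eqref{e:Airy} with
the same initial condition and noise. The main point is that the gaps of the
stationary solutions of \eqref{e:XN} attain this upper bound in the limit. To
see this we consider
\[
p_2(x)=\sum_k\frac1{(1+x_1-x_k)^2}.
\]
This function decreases in every gap, and the divergent terms cancel in its
It\^o differential. Gronwall's inequality therefore applies to
$p_2(X^N)-p_2(Z^n)$, with constants independent of $N$ and $n$
(Proposition~\ref{p:key}). This gives the solution as an explicit functional of
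the noise (Theorem~\ref{t:2}). Uniqueness (Theorem~\ref{t:3}) then takes a few
lines, and the Dirichlet form is identified afterwards (Theorem~\ref{t:1}). We
also prove tail triviality (Theorem~\ref{t:4}), so the tail decomposition used
in \cite{OT} for $\beta=1,4$ is unnecessary.

The It\^o computation for $p_2$ is a variant of the Burgers equation for the
Stieltjes transform \cite{RS,HZ}; sums of inverse squares also govern the limits
studied in \cite{AL}. The static estimate that we need is the Gaussian case of
the local law of Bourgade, Mody, and Pain \cite{BMP}. We prove it in full, by
their method.

Section~\ref{s:2} states the theorems. Section~\ref{s:3} contains the estimates
for finitely many particles, and Section~\ref{s:4} proves the theorems. Two
static results from Section~\ref{s:3} are proved in Section~\ref{s:5}
(Appendix).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
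\section{Main results}\label{s:2}

For each $k$, the law of $(x_1,\dots,x_k)$ under $\mu^N$ converges weakly as
$N\to\infty$ \cite[Theorem 1.1]{RRV}. Let $\mu$ be the limiting law on $\R^\N$.
This convergence is the only property of $\mu$ that we take from the literature.
The law of $x_1$ is the $\beta$-Tracy--Widom distribution, and the law of
$\uu(x)=\sum_k\delta_{x_k}$ is the Airy$_\beta$ RPF. For $\beta=1,2,4$ it is the
classical soft-edge limit \cite[Chapter 3]{AGZ} considered in \cite{OT}.

Let $\W=\{x\in\R^\N:x_1>x_2>\cdots\}$, with the product topology. Put
$a_k=-(3\pi k/2)^{2/3}$ and
\[
\bS=\{x\in\W:x_k-a_k=O(k^{1/4})\},\qquad \bR=\{x\in\W:x_k-a_k\to0\}.
\]
We shall see that $\mu(\bR)=1$. Since $\uu$ is injective on $\bS$, we use the
letter $\mu$ for the RPF too.

We first rewrite the drift. Each interval $[a_k,a_{k-1}]$ has
$\hat\varrho$-mass one, and
\[
\int_{a_n}^0\frac{\hat\varrho(s)}{s-z}\,ds+\frac2\pi|a_n|^{1/2}
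=\frac z\pi\int_0^{|a_n|}\frac{ds}{\sqrt s\,(s+z)}\longrightarrow\sqrt z
\qquad(\im z>0).
\]
Hence, whenever $x_k-a_k=O(k^{1/4})$, we can define
\begin{align}
G_x(z)&=\lim_{n\to\infty}\Big(\sum_{k\le n}\frac1{x_k-z}
+\frac2\pi|a_n|^{1/2}\Big)\notag\\
&=\sqrt z+\sum_{k\ge1}\int_{a_k}^{a_{k-1}}
\Big(\frac1{x_k-z}-\frac1{s-z}\Big)\hat\varrho(s)\,ds,\label{e:Gx}
\end{align}
the $k$th term of the series being $O(k^{-13/12})$. Because
$\sum_j(1+x_j^2)^{-1}<\infty$, the limits
\begin{align}
b_k(x)&=\frac\beta2\lim_{n\to\infty}\Big(I_k^n(x)-\frac2\pi|a_n|^{1/2}\Big),
\label{e:b}\\
V_x^n(v)&=\lim_{m\to\infty}\Big(\sum_{n<j\le m}\frac1{v-x_j}
-\frac2\pi|a_m|^{1/2}\Big),\qquad v>x_{n+1},\notag
\end{align}
also exist for $x\in\bS$. The integral in \eqref{e:Airy} equals
$\frac2\pi r^{1/2}$, and the number $n$ of points in $(-r,\infty)$ satisfies
$|a_n|^{1/2}-r^{1/2}\to0$. So $b_k$ is the drift in \eqref{e:Airy} on $\bS$.
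Moreover,
\begin{equation}\label{e:split}
b_k(x)=\frac\beta2\big(I_k^n(x)+V_x^n(x_k)\big)\qquad(k\le n).
\end{equation}
The field $V_x^n(v)$ decreases in $v$, increases in each $x_j$ with $j>n$, and
is unchanged when $v$ and $x$ are translated together.

Let $g_k(x)=x_k-x_{k+1}$ be the gaps and $g=(g_k)_k$. Formula \eqref{e:b}
involves only gaps, so we write $b_k(x)=\hat b_k(g(x))$. We set $\hat b_k=0$
where the formula has no meaning.

Given a continuous driving path $B$, a \emph{solution} of \eqref{e:Airy} is a
continuous $\W$-valued path whose drifts are defined at almost all times and
locally integrable, and which satisfies the integrated equation. A \emph{weak
solution} is an adapted pair $(Y,B)$ such that $B$ is a Brownian motion for the
filtration and $Y$ is almost surely a solution.

We now write down the solution. For $x\in\W$, let $Z^n=Z^n(x,B)$ solve
\begin{equation}\label{e:Z}
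dZ_k^n=dB_k+\frac\beta2I_k^n(Z^n)\,dt,\qquad Z_k^n(0)=x_k\qquad(k\le n).
\end{equation}
For $\beta\ge1$, equations \eqref{e:XN} and \eqref{e:Z} have unique global
strong solutions in the open chamber from every starting point; see \cite{RS}
and \cite[Lemma 4.3.3]{AGZ}. The drift in \eqref{e:Z} is the gradient of a
concave function on $\W_n$, so in the Euclidean norm
\begin{equation}\label{e:contr}
|Z^n(x,B)(t)-Z^n(x',B)(t)|\le|(x_k-x'_k)_{k\le n}|.
\end{equation}
Define
\begin{equation}\label{e:F}
\gamma_k(t)=\inf_{n>k}g_k(Z^n(t)),\qquad
F(x,B)_k(t)=x_k+B_k(t)+\int_0^t\hat b_k(\gamma(s))\,ds .
\end{equation}
These formulas are Borel in $(x,B)$ and use $B$ only up to time $t$. Where they
fail to define a path, we let $F(x,B)$ be the constant path $x$.

Let $\mathfrak S$ be the space of locally finite configurations on $\R$, with
the vague topology. A function $f$ on $\mathfrak S$ is \emph{local} if it
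depends only on the points in some compact set. It is \emph{smooth} if
$f(\sum_{k\le m}\delta_{x_k})$ is smooth on $\R^m$ for every $m$. Put
\[
\cE(f,f')=\frac12\int\nabla f\cdot\nabla f'\,d\mu,\qquad
\nabla f=(\partial_kf)_{k},\qquad \cE(f)=\cE(f,f),
\]
and let $\cD_\circ$ be the set of local smooth $f\in L^2(\mu)$ with
$\cE(f)<\infty$. For the terminology of Dirichlet forms we refer to
\cite{CF,MR}.

\begin{theorem}\label{t:1}
\thetag{1} The form $(\cE,\cD_\circ)$ is closable on $L^2(\mu)$.

\noindent\thetag{2} Its closure $(\cE,\cD)$ is a strongly local, quasi-regular
Dirichlet form. It is properly associated with a $\mu$-reversible diffusion
$\{\PP_{\mathfrak s}\}_{\mathfrak s\in\mathfrak S}$.

\noindent\thetag{3} For $\mu$-a.e.\ $x$, the measure $\PP_{\uu(x)}$ is the law
of $\uu(F(x,B))$. In particular, there is always a right-most particle, and no
particle collides, explodes, or enters from infinity.
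\end{theorem}

\begin{theorem}\label{t:2}
There is a Borel set $\bH\subset\bR$ with $\mu(\bH)=1$ such that the following
hold for $X=F(x,B)$.

\noindent\thetag{1} For each $x\in\bH$, $X$ is a strong solution of
\eqref{e:Airy} starting at $x$. Almost surely, $X(t)\in\bS$ for all $t$ and
$X(t)\in\bR$ for a.e.\ $t$. Also $\E\int_0^T|b_k(X(t))|\,dt<\infty$ for all $k$
and $T$.

\noindent\thetag{2} If $x$ has law $\mu$ and is independent of $B$, then $X$ is
stationary and reversible. It is the limit in law of the stationary solutions of
\eqref{e:XN}, coordinatewise and locally uniformly in time. In particular,
$X_1(t)$ has the $\beta$-Tracy--Widom distribution.
\end{theorem}

The uniqueness theorems of \cite{OT} are stated under the following conditions.
\begin{itemize}
\item[(SIN)] Particles do not collide, explode, or enter from infinity.
\item[(AC)] For each $t>0$, the law of the configuration at time $t$ is
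absolutely continuous with respect to $\mu$.
\item[(IFC)] For each $m$, the equation for the first $m$ coordinates, with
$(B_k)_{k\le m}$ and the remaining coordinates as data, has a unique strong
solution.
\item[(MF)] The law of the solution depends measurably on the starting point.
\end{itemize}

\begin{theorem}\label{t:3}
\thetag{1} Let $x\in\bH$. For almost every Brownian path $B$, $F(x,B)$ is the
only solution $Y$ of \eqref{e:Airy} such that $Y(0)=x$ and $Y(t)\in\bR$ for
a.e.\ $t$.

\noindent\thetag{2} Every weak solution $(Y,B)$ that starts in $\bH$ and
satisfies \textup{(AC)} obeys $Y=F(Y(0),B)$ almost surely. Thus pathwise
uniqueness and uniqueness in law hold in this class.

\noindent\thetag{3} With an initial law absolutely continuous with respect to
$\mu$, the solution $F$ satisfies \textup{(SIN)}, \textup{(AC)},
\textup{(IFC)}, and \textup{(MF)}.
\end{theorem}

The tail $\sigma$-field of $\mathfrak S$ consists of the events that, for every
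$r$, depend only on the points outside $(-r,r)$.

\begin{theorem}\label{t:4}
The tail $\sigma$-field is trivial under $\mu$.
\end{theorem}

\begin{remark}
\thetag{1} Theorems~\ref{t:1}--\ref{t:4} contain
\cite[Theorems 2.1--2.4]{OT}. Theorem~2.4 there concerns the conditional laws of
$\mu$ given the tail $\sigma$-field, and by Theorem~\ref{t:4} these all equal
$\mu$. Conditions (IFC) and (MF) are not needed for our uniqueness statement.
The convergence in Theorem~\ref{t:2} is also known from \cite{KO,La,GXZ}. Tail
triviality was known for $\beta=2$ \cite{BQS,Ly,OO} and for the Sine$_\beta$ RPF
\cite{AS}.

\noindent\thetag{2} We do not treat the conditional Girsanov formula
\cite[Theorem 2.5]{OT}, which is deduced there from the existence and uniqueness
theorem. Its application to the local behavior of tagged particles does follow.
Indeed, by Lemma~\ref{l:paths} the drifts $b_k(X(t))$ are continuous in $t$.
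Hence the law of $(X_1,\dots,X_m)$ on $[0,T]$ is absolutely continuous with
respect to that of Brownian motion with the same starting point.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite particle approximation of Airy RPFs}\label{s:3}

By Skorokhod's theorem we take $\xi^N$ with law $\mu^N$ and $\xi$ with law $\mu$
such that $\xi_k^N\to\xi_k$ almost surely for each $k$. We take $B$ independent
of them, and let $X^N$ solve \eqref{e:XN} from $\xi^N$. We write $\|\cdot\|_p$
for the norm of $L^p(\PP)$. Constants never depend on $N$.

The density \eqref{e:muN} vanishes on $\partial\W_N$, and its logarithmic
gradient is $2b^N$. Therefore, for bounded Lipschitz $f$,
\begin{equation}\label{e:ibp}
\E\big[(\partial_kf+2b_k^Nf)(\xi^N)\big]=0.
\end{equation}

\subsection{Stieltjes transforms}

For $\im z>0$, put
\[
G^N(z)=\sum_{k\le N}\frac1{\xi_k^N-z}+N^{1/3}+\eps z,\qquad
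G_0^N(z)=\sqrt z\,\sqrt{1+\eps^2z}.
\]
The next two results are proved in Section~\ref{s:5}.

\begin{lemma}\label{l:law}
If $p<\infty$ and $-\eps^{-2}\le\re z\le0$, then
$\|G^N(z)-G_0^N(z)\|_p\le C_p/\im z$.
\end{lemma}

\begin{proposition}\label{p:rig}
\thetag{1} The sum $\sum_{n<k\le N}(1+(\xi_k^N)^2)^{-1}$ tends to $0$ in
probability as $N\to\infty$ and then $n\to\infty$.

\noindent\thetag{2} Almost surely, $\xi_k-a_k\to0$.

\noindent\thetag{3} $G^N(\ii)\to G_\xi(\ii)$ in probability.
\end{proposition}

\subsection{Estimates of gaps and drifts}

Let $A_k=|G^N(\xi_k^N+\ii)|$. For real $s$ and $v$ we have
$|s-\ii|\le(1+|v|)\,|s-v-\ii|$. This gives
$|G^N(v+\ii)-G^N(\ii)|\le|v|(1+|v|)\im G^N(\ii)$, and hence
$A_k\le(1+|\xi_k^N|)^2|G^N(\ii)|$.

The density \eqref{e:muN} is log-concave, so the law of $\xi_k^N$ is log-concave
by Pr\'ekopa's theorem \cite{Pr}. A tight family of log-concave laws has
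uniformly bounded moments by Borell's lemma \cite{Bo}. Together with
Lemma~\ref{l:law}, this yields
\begin{equation}\label{e:A}
\sup_{N\ge k}\|A_k\|_p<\infty\qquad(k\in\N,\ p<\infty).
\end{equation}

\begin{lemma}\label{l:drift}
\thetag{1} For $N>k$ and $\delta>0$, we have
$\PP(g_k(\xi^N)<\delta)\le C_k\delta^2$. The same holds for $\xi$. In
particular, $\mu(\bR)=1$.

\noindent\thetag{2} $b_k^N(\xi^N)\to b_k(\xi)$ in $L^1$.
\end{lemma}

\begin{proof}
Write $x=\xi^N$ and $h(s)=\frac1{s(1+s^2)}=\frac1s-\frac s{1+s^2}$. Then
\begin{equation}\label{e:h}
\frac2\beta b_k^N(x)=\sum_{j\ne k}h(x_k-x_j)-\re G^N(x_k+\ii).
\end{equation}
The function $h$ is odd, and $h(s)\ge\max\{0,1/s-1\}$ for $s>0$. Summing
\eqref{e:h} over the first $k$ indices, we obtain
\[
\sum_{l\le k}2b_l^N\ge\frac1{g_k}-\beta A,\qquad A=1+\sum_{l\le k}A_l .
\]
Apply \eqref{e:ibp} to $f=\phi(g_k)$ with $\phi(s)=\min\{s/\delta^2,1/s\}$, and
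sum over the same indices. Since
$\phi'(s)+\phi(s)/s=2\delta^{-2}1_{\{s<\delta\}}$, we get
\[
2\delta^{-2}\,\PP(g_k<\delta)\le\beta\,\E[\phi(g_k)A]
\le\beta\,\|1/g_k\|_{3/2}\,\|A\|_3 .
\]
The right-hand side is finite, because \eqref{e:muN} contains the factor
$g_k^\beta$. So $K=\sup_\delta\delta^{-2}\PP(g_k<\delta)$ is finite. By the
definition of $K$, we have $\|1/g_k\|_{3/2}\le C\sqrt K$. With \eqref{e:A} this
gives $K\le C_k\sqrt K$, so $K$ is bounded uniformly in $N$. The bound passes to
the limit $\xi$, and with Proposition~\ref{p:rig}~\thetag{2} it proves
\thetag{1}.

From \eqref{e:h}, we have $|b_k^N|\le C(1+1/g_{k-1}+1/g_k)A_k$, where
$1/g_0=0$. This is bounded in $L^{4/3}$ by \thetag{1} and \eqref{e:A}. It thus
suffices to prove convergence in probability. We have
\[
\frac2\beta b_k^N(x)=\sum_{j\ne k}\Big(\frac1{x_k-x_j}+\frac1{x_j-\ii}\Big)
+\frac1{x_k-\ii}-G^N(\ii)+\eps(\ii-x_k).
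\]
The same identity holds for $b_k(\xi)$, with $G_\xi$ in place of $G^N$ and
$\eps=0$. The summands are $O(x_j^{-2})$ for large $|x_j|$, so
Proposition~\ref{p:rig}~\thetag{1} and \thetag{3} give the convergence.
\end{proof}

\subsection{Comparison of gaps}

The following deterministic lemma is a form of Tsai's comparison principle
\cite{Ts}.

\begin{lemma}\label{l:comp}
Let $Z^n$ be a continuous $\W_n$-valued path solving \eqref{e:Z}. Let $Y$ be a
continuous $\W_n$-valued path such that $Y(0)=Z^n(0)$ and
\[
dY_k=dB_k+\Big(\frac\beta2I_k^n(Y)+f_k(t)\Big)dt\qquad(k\le n),
\]
where the $f_k$ are locally integrable and $f_1\le\dots\le f_n$ a.e. Then
$g_k(Y(t))\le g_k(Z^n(t))$ for all $t$ and $k<n$.
\end{lemma}

\begin{proof}
As a function of the gaps,
\[
I_k^n-I_{k+1}^n=\frac2{g_k}-\sum_{j\ne k,k+1}\frac{g_k}{(x_k-x_j)(x_{k+1}-x_j)}
\]
is smooth on $(0,\infty)^{n-1}$ and nondecreasing in $g_l$ for $l\ne k$. The
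difference $u=g(Y)-g(Z^n)$ is absolutely continuous, and $u(0)=0$. By the mean
value theorem, $\dot u\le J(t)u$ componentwise, where the matrix $J(t)$ is
locally bounded and nonnegative off the diagonal. Hence
$\frac d{dt}\sum_ku_k^+\le C\sum_ku_k^+$ on bounded time intervals, and $u\le0$.
\end{proof}

Particles with index above $n$ push the lower of the first $n$ particles harder
than the upper ones, and the force $-\eps x_k$ also increases with $k$.
Lemma~\ref{l:comp} therefore gives, for $k<n\le N$,
\begin{equation}\label{e:mono}
g_k(Z^{n+1}(x,B))\le g_k(Z^n(x,B)),\qquad g_k(X^N)\le g_k(Z^n(\xi^N,B)).
\end{equation}
In particular, the infimum in \eqref{e:F} is a decreasing limit.

\subsection{Key estimate}

For a finite configuration $x_1>x_2>\cdots$, put
\[
y_k=\frac1{1+x_1-x_k}\in(0,1],\qquad p_\ell=\sum_{k\ge1}y_k^\ell,\qquad
q=\sum_{k\ge2}\frac{y_k^2}{1-y_k}.
\]
Each $p_\ell$ and $q$ increases when a gap shrinks or a particle is added at the
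bottom.

\begin{proposition}[Key estimate]\label{p:key}
Let $n\le N$ and $Z=Z^n(\xi^N,B)$. Put
\[
\Delta(t)=p_2(X^N(t))-p_2(Z(t)),\qquad
\Lambda(t)=\int_0^t\big(\beta p_2(X^N(s))+2\beta+12\big)\,ds.
\]
Then $\Delta\ge0$ and
$\E[e^{-\Lambda(t)}\Delta(t)]\le\E[\Delta(0)]+\eps$.
\end{proposition}

\begin{proof}
We compute the It\^o differential of $p_2(X^N)$, writing $I_k$ for $I_k^N$.
Since $x_j-x_k=(y_j-y_k)/(y_jy_k)$ and $y_1=1$,
\begin{align*}
\sum_ky_k^3I_k&=\sum_{j<k}\frac{y_j^3-y_k^3}{x_j-x_k}
=\sum_{j<k}y_jy_k(y_j^2+y_jy_k+y_k^2)=p_1p_3+\tfrac12p_2^2-\tfrac32p_4,\\
I_1&=\sum_{k\ge2}\frac{y_k}{1-y_k}=p_1-1+q.
\end{align*}
For $k\ge2$, the process $X_1^N-X_k^N$ has quadratic variation $2t$. So the drift
of $p_2$ is
\[
-\beta\sum_ky_k^3\big(I_1-I_k-\eps(x_1-x_k)\big)+6(p_4-1).
\]
The terms containing $p_1$ cancel, and we obtain
\begin{equation}\label{e:ito}
dp_2=dM+\Big(\frac\beta2\big(p_2^2+2p_3-3p_4-2p_3q\big)+6(p_4-1)
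+\beta\eps(p_2-p_3)\Big)dt .
\end{equation}
Here $M$ is a stochastic integral with bounded integrand. The same formula holds
for $Z$, with $\eps=0$.

Set $y_k(Z)=0$ for $k>n$. By \eqref{e:mono}, $0\le y_k(Z)\le y_k(X^N)\le1$ for
all $k$. Hence $\Delta\ge0$, the quantity $p_3q$ is at least as large for $X^N$
as for $Z$, and
\[
0\le p_3(X^N)-p_3(Z)\le\tfrac32\Delta,\qquad 0\le p_4(X^N)-p_4(Z)\le2\Delta .
\]
Also $p_2(X^N)^2-p_2(Z)^2\le2p_2(X^N)\Delta$. Subtracting the two versions of
\eqref{e:ito}, we find
\[
d\Delta\le dM'+\Delta\,d\Lambda+\eps\beta p_2(X^N)\,dt
\le dM'+(\Delta+\eps)\,d\Lambda ,
\]
where $M'$ is again a stochastic integral with bounded integrand. Multiply by
$e^{-\Lambda}$, integrate, and take expectations. Since
$\int_0^te^{-\Lambda}d\Lambda\le1$, the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}\label{s:4}

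We construct the solution first and identify the Dirichlet form afterwards.

\subsection{Proof of Theorem~\ref{t:2}: Construction of the solution}

Let $\gamma$ and $X=F(\xi,B)$ be given by \eqref{e:F} with $x=\xi$.

\begin{lemma}\label{l:gap}
For each $t$ and $k$, $g_k(X^N(t))\to\gamma_k(t)$ in probability.
\end{lemma}

\begin{proof}
We have $p_2(\xi^N)\le\im G^N(\xi_1^N+\ii)\le A_1$. By \eqref{e:A} and
stationarity, $\Lambda(t)$ is bounded in $L^1$ and $\Delta(0)$ is bounded in
$L^2$. Moreover,
\[
\Delta(0)=\sum_{n<k\le N}y_k(\xi^N)^2
\le(1+|\xi_1^N|)^2\sum_{n<k\le N}\frac1{1+(\xi_k^N)^2}.
\]
So $\lim_n\limsup_N\E[\Delta(0)]=0$ by Proposition~\ref{p:rig}~\thetag{1}. By
Proposition~\ref{p:key}, $\Delta(t)\to0$ in probability as $N\to\infty$ and then
$n\to\infty$.

Now $0\le y_k(X^N(t))^2-y_k(Z^n(\xi^N,B)(t))^2\le\Delta(t)$ for $k\le n$. As
$N\to\infty$, $Z^n(\xi^N,B)(t)\to Z^n(\xi,B)(t)$ by \eqref{e:contr}. As
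$n\to\infty$, the gaps of the latter decrease to $\gamma(t)$. Thus
$y_k(X^N(t))\to(1+\sum_{l<k}\gamma_l(t))^{-1}$ in probability for every $k$,
which is the claim.
\end{proof}

\begin{lemma}\label{l:conv}
For each $k$ and $T$, $\sup_{t\le T}|X_k^N(t)-X_k(t)|\to0$ in probability. The
process $X$ is stationary and reversible, with one-time law $\mu$. For each $t$
we have $g(X(t))=\gamma(t)$ almost surely, and
\begin{equation}\label{e:eq}
X_k(t)=\xi_k+B_k(t)+\int_0^tb_k(X(s))\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:gap}, $\gamma(s)$ has the law of $g(\xi)$. Given $\delta>0$,
choose a bounded continuous function $\varphi$ of finitely many gaps with
$\|b_k(\xi)-\varphi(g(\xi))\|_1<\delta$. By stationarity,
\begin{align*}
\|b_k^N(X^N(s))-\hat b_k(\gamma(s))\|_1
\le{}&\|b_k^N(\xi^N)-\varphi(g(\xi^N))\|_1\\
&+\|\varphi(g(X^N(s)))-\varphi(\gamma(s))\|_1+\delta .
\end{align*}
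By Lemmas~\ref{l:drift} and \ref{l:gap}, the upper limit in $N$ is at most
$2\delta$. So the left-hand side tends to $0$, and it is bounded uniformly in
$s$ and $N$. Integrating over $s$ and comparing \eqref{e:XN} with \eqref{e:F},
we obtain the convergence of the paths.

Stationarity and reversibility pass to the limit. Lemma~\ref{l:gap} now gives
$g(X(t))=\gamma(t)$ almost surely. By Fubini's theorem, \eqref{e:F} becomes
\eqref{e:eq}.
\end{proof}

So far we know only that $X(t)$ is weakly decreasing for all $t$. To control all
times at once, we use the time reversal of Lyons and Zheng \cite{LZ}. Let $f$ be
a smooth function of finitely many coordinates, and put
$L=\sum_k(\frac12\partial_k^2+b_k\partial_k)$. By \eqref{e:eq} and It\^o's
formula,
\[
M(t):=f(X(t))-f(X(0))-\int_0^tLf(X(s))\,ds
=\sum_k\int_0^t\partial_kf(X(s))\,dB_k(s).
\]
Let $\hat M$ be the same functional of the reversed path $X(T-\cdot)$. It has
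the same law as $M$ on $[0,T]$, and the integrals of $Lf$ cancel in
\begin{equation}\label{e:LZ}
f(X(t))-f(X(0))=\tfrac12\big(M(t)+\hat M(T-t)-\hat M(T)\big)\qquad(t\le T).
\end{equation}

\begin{lemma}\label{l:paths}
Almost surely, $X(t)\in\W$ for all $t$, and
$\sup_{t\le T}|X_k(t)-a_k|=O(k^{1/4})$ for all $T$. In particular, each
$b_k(X(t))$ is continuous in $t$.
\end{lemma}

\begin{proof}
Take $f=x_k$ in \eqref{e:LZ}. Then $M=B_k$, so
$\|\sup_{t\le T}|X_k(t)-\xi_k|\|_6\le C_T$ uniformly in $k$. The Borel--Cantelli
lemma and $\xi\in\bR$ give the bound $O(k^{1/4})$.

Next let $\psi(s)=\log\log(e+1/s)$. The function $|\psi'|$ is decreasing and at
most $1/(s\log(e+1/s))$. So $\E[\psi'(g_k(\xi))^2]<\infty$ by
Lemma~\ref{l:drift}~\thetag{1} and summation over dyadic intervals. Take
$f=\psi(g_k+\delta)$ in \eqref{e:LZ}. Doob's inequality gives
\[
\E\Big[\sup_{t\le T}\big|\psi(g_k(X(t))+\delta)-\psi(g_k(\xi)+\delta)\big|^2\Big]
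\le CT\,\E[\psi'(g_k(\xi))^2].
\]
Let $\delta\downarrow0$. Since $\psi(0+)=\infty$, the gap $g_k(X(t))$ almost
surely never vanishes. Finally, the limit in \eqref{e:b} is then uniform on
$[0,T]$, which gives the continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $\Omega_0$ be the Borel set of pairs $(x,B)$ with the following properties:
all $Z^n$ exist for all times; $X=F(x,B)$ solves \eqref{e:Airy} and satisfies
the conclusions of Lemma~\ref{l:paths}; and for a.e.\ $t$,
\[
X(t)\in\bR,\qquad g(X(t))=\gamma(t).
\]
By Lemmas~\ref{l:conv} and \ref{l:paths}, $(\xi,B)\in\Omega_0$ almost surely.
Also $\E\int_0^T|b_k(X(t))|\,dt=T\|b_k(\xi)\|_1<\infty$.

Let $\bH$ be the set of $x\in\bR$ such that $(x,B)\in\Omega_0$ almost surely and
the expectations in \thetag{1} are finite. Then $\mu(\bH)=1$ by Fubini's
theorem. The solution is strong because of the form of \eqref{e:F}, so
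\thetag{1} holds. Statement \thetag{2} is Lemma~\ref{l:conv}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:3}: Unique strong solutions}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $(x,B)\in\Omega_0$ and $X=F(x,B)$. Let $Y$ be a solution with $Y(0)=x$ and
$Y(t)\in\bR$ for a.e.\ $t$. By \eqref{e:split}, Lemma~\ref{l:comp} applies to
the first $n$ coordinates of $Y$, for every $n$. Hence
$g_k(Y(t))\le\gamma_k(t)=g_k(X(t))$ for a.e.\ $t$.

For $u_k=Y_k-X_k$ this says that $u_1\le u_2\le\cdots$. Since $X(t)$ and $Y(t)$
lie in $\bR$, we also have $u_k(t)\to0$. On the other hand,
\[
u_1(t)=\frac\beta2\int_0^t\sum_{j\ge2}
\Big(\frac1{Y_1-Y_j}-\frac1{X_1-X_j}\Big)ds\ge0 .
\]
Thus $u_k(t)=0$ for all $k$ and a.e.\ $t$, and $Y=X$ by continuity. This proves
\thetag{1}.

In \thetag{2}, $B$ is independent of $Y(0)$, so $(Y(0),B)\in\Omega_0$ almost
surely. By (AC) and Fubini's theorem, almost surely $Y(t)\in\bR$ for a.e.\ $t$.
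Hence the argument above applies.

In \thetag{3}, (SIN) follows from Lemma~\ref{l:paths}, (AC) from stationarity,
and (MF) from the Borel measurability of $F$. For (IFC), fix $(B_k)_{k\le m}$
and $(X_j)_{j>m}$ on $[0,t]$. By \eqref{e:split}, the drift of the first $m$
coordinates at time $s$ is the gradient of a concave function on the convex set
$\{x_1>\dots>x_m>X_{m+1}(s)\}$. The Euclidean distance between two solutions is
therefore nonincreasing. So each datum admits at most one solution, and
$(X_k)_{k\le m}$ is one. The pairs consisting of a datum and a solution form a
Borel set that projects injectively onto the data. By the Lusin--Souslin
theorem, the solution on $[0,t]$ is a Borel function of the data on $[0,t]$.
\end{proof}

Uniqueness also gives the Markov property of $X=F(\xi,B)$. Indeed,
$B'=B(t+\cdot)-B(t)$ is independent of the past, and $X(t)$ has law $\mu$. Hence
$X(t+\cdot)=F(X(t),B')$ almost surely.

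\subsection{Proof of Theorem~\ref{t:1}: Unlabeled diffusions}

The operators $T_tf(x)=\E[f(F(x,B)(t))]$ form a symmetric Markov semigroup on
$L^2(\mu)$. It is strongly continuous because the paths are continuous. Its
Dirichlet form is
\[
\cE'(f)=\lim_{t\downarrow0}\frac1{2t}\,\E\big[(f(X(t))-f(\xi))^2\big],\qquad
\cD'=\{f\in L^2(\mu):\cE'(f)<\infty\}.
\]

\begin{lemma}\label{l:ext}
We have $\cD_\circ\subset\cD'$, and $\cE'=\cE$ on $\cD_\circ$.
\end{lemma}

\begin{proof}
Let $f\in\cD_\circ$. By Lemma~\ref{l:paths}, only finitely many particles visit
a given compact set before time $T$. So It\^o's formula and \eqref{e:LZ} hold
for $f$. Taking $t=T$ gives
$\|f(X(T))-f(\xi)\|_2^2\le\|M(T)\|_2^2=2T\cE(f)$, whence $\cE'(f)\le\cE(f)$.

Conversely, $X_k(t)=\xi_k+B_k(t)+O(t)$ as $t\downarrow0$. By Taylor's formula,
$t^{-1/2}(f(X(t))-f(\xi))$ converges in law to $|\nabla f(\xi)|\,\zeta$, where
$\zeta$ is an independent standard Gaussian variable. Fatou's lemma gives
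$\cE'(f)\ge\cE(f)$.
\end{proof}

A restriction of a closed form is closable, so Theorem~\ref{t:1}~\thetag{1}
holds, and $\cD$ is the closure of $\cD_\circ$ in $\cD'$. We shall use the
following consequence of weak compactness:
\begin{equation}\label{e:weak}
\begin{gathered}
\text{if $f_n\in\cD$, $\cE(f_n)\le C$, and $f_n\to f$ in $L^2(\mu)$,}\\
\text{then $f\in\cD$ and $\cE(f)\le C$.}
\end{gathered}
\end{equation}
The next proof combines mollification, as in \cite{O96}, with a Lipschitz bound
that comes from convexity; compare \cite{Su} for the bulk.

\begin{lemma}\label{l:core}
$\cD=\cD'$.
\end{lemma}

\begin{proof}
Let $f$ be a bounded $K$-Lipschitz function on the closure of $\W_n$. We first
show that $f(x_1,\dots,x_n)$ lies in $\cD$ and has energy at most $K^2/2$.

Put $\tau_R(s)=\max\{-R,R-|s-R|\}$. For a configuration $\sum_j\delta_{s_j}$,
let $f_R$ be the value of $f$ at the $n$ largest of the numbers $\tau_R(s_j)$,
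padded with $-R$ if necessary. The function $f_R$ is local, and it equals
$f(x_1,\dots,x_n)$ when $-R\le x_n\le x_1\le R$. It is $K$-Lipschitz in the
positions, since sorting contracts Euclidean distance. Now move each point by an
independent amount with a smooth density supported in $[-\delta,\delta]$, and
average. This turns $f_R$ into an element of $\cD_\circ$ with gradient of norm
at most $K$. Let $\delta\to0$ and then $R\to\infty$, and apply \eqref{e:weak}.

Next let $\varphi$ be a bounded Lipschitz function of finitely many gaps. By
\eqref{e:contr}, the functions $x\mapsto\E[\varphi(g(Z^n(x,B)(1)))]$ are
Lipschitz on $\W_n$, with a constant independent of $n$. They converge boundedly
and $\mu$-a.e.\ to $\E[\varphi(\gamma(1))]=T_1\varphi$. By the first step and
\eqref{e:weak}, $T_1\varphi\in\cD$.

On $\bR$ the gaps determine the configuration, because
$x_1=\lim_k(a_k+g_1+\dots+g_{k-1})$. So these $\varphi$ are dense in $L^2(\mu)$.
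By the spectral theorem, $T_1$ maps $L^2(\mu)$ continuously onto a dense
subspace of the Hilbert space $\cD'$. Hence $\cD=\cD'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Lemmas~\ref{l:ext} and \ref{l:core}, $(\cE,\cD)$ is the Dirichlet form of
$T_t$.

We check the three conditions for quasi-regularity. Put
$\Theta=\sum_k(1+x_k^2)^{-1}$. Then $\Theta\in L^2(\mu)$ by Lemma~\ref{l:law} at
$z=\ii$ and Fatou's lemma. First, the elements of $\cD_\circ$ are vaguely
continuous and dense in $\cD$. Second, countably many of the functions
$\sum_k\phi(x_k)\in\cD_\circ$, with $\phi\in C_c^\infty(\R)$, separate the
points of $\mathfrak S$. Third, take $\chi\in C_c^\infty(\R)$ equal to one near
$0$. The functions $\sum_k\chi(x_k/m)(1+x_k^2)^{-1}$ converge to $\Theta$ in
$L^2(\mu)$, and their squared gradients are at most $C\Theta$. So $\Theta\in\cD$
by \eqref{e:weak}. The sets $\{\Theta\le R\}$ are vaguely compact, and their
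complements have capacity at most $R^{-2}(\cE(\Theta)+\|\Theta\|_2^2)$. They
therefore form a compact nest.

We turn to strong locality. The gradient and its chain rule extend to $\cD$ by
closure. For $f\in\cD$ and $c\in\R$, the functions $n^{-1}\arctan(n(f-c))$ tend
to $0$ in $L^2$, while their gradients tend to $1_{\{f=c\}}\nabla f$. So
$\nabla f=0$ a.e.\ on $\{f=c\}$. Hence $\cE(f,f')=0$ whenever $(f-c)f'=0$ a.e.,
which is strong locality.

A strongly local, quasi-regular Dirichlet form with $1\in\cD$ and $\cE(1)=0$ is
properly associated with a conservative diffusion
\cite[Theorems IV.3.5 and V.1.11]{MR}. This proves \thetag{2}.

Started from $\mu$, this diffusion and $\uu(X)$ are Markov processes with the
same semigroup $T_t$. Both have vaguely continuous paths, the second by
Lemma~\ref{l:paths}. So their path laws agree. Conditioning on the starting
point and using Lemma~\ref{l:paths} once more, we obtain \thetag{3}.
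\end{proof}

\subsection{Proof of Theorem~\ref{t:4}: Tail triviality}

We use the following form of the Holley--Preston inequality
\cite[Theorem 2.2]{KR}. If two probability densities on $\R^n$ satisfy
$w(u)w'(u')\le w(u\wedge u')w'(u\vee u')$ for all $u,u'$, then
$\int fw\le\int fw'$ for every bounded nondecreasing $f$.

\begin{proof}[Proof of Theorem~\ref{t:4}]
Fix $n$, and let $\nu_x$ be the conditional law of the first $n$ coordinates
under $\mu$, given $(x_j)_{j>n}$. Let $U_x$ be a primitive of $V_x^n$ and put
\[
w_x(u)=\prod_{j<k\le n}(u_j-u_k)_+^\beta\,
\prod_{k\le n}e^{\beta U_x(u_k)}1_{\{u_k>x_{n+1}\}} .
\]
By Lemma~\ref{l:drift}~\thetag{2}, identity \eqref{e:ibp} passes to the limit.
Apply it to the product of $f\in C_c^\infty(\R^n)$ and a bounded Lipschitz
function of finitely many later coordinates, and let $f$ run through a countable
$C^1$-dense set. Using \eqref{e:split}, we find for $\mu$-a.e.\ $x$ that
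\[
\int(\partial_kf+f\,\partial_k\log w_x)\,d\nu_x=0
\qquad(k\le n,\ f\in C_c^\infty(\{w_x>0\})).
\]
Thus $w_x^{-1}\nu_x$ has zero distributional gradient on the convex open set
$\{w_x>0\}$, which carries $\nu_x$. So $\nu_x$ has density proportional to
$w_x$.

Since $s\mapsto s_+^\beta$ is log-concave, we have
$w_x(u)w_x(u')\le w_x(u\wedge u')w_x(u\vee u')$. If $x_j\le x_j''$ for all
$j>n$, then $V_x^n\le V_{x''}^n$ on $(x''_{n+1},\infty)$. Hence $w_{x''}$ is
$w_x$ times a nondecreasing function, and the Holley--Preston inequality applies
to the two normalized densities.

Let $x,x'\in\bR$ and $\delta_n=\sup_{j>n}|x_j-x_j'|$, so that $\delta_n\to0$.
Take $x''=(x'_j+\delta_n)_j$, for which $w_{x''}$ is proportional to a translate
of $w_{x'}$. Let $f$ be a bounded, nondecreasing, Lipschitz function of the first
$m\le n$ coordinates. We obtain, for $\mu\otimes\mu$-a.e.\ $(x,x')$,
\[
\int f\,d\nu_x\le\int f\,d\nu_{x'}+C_f\,\delta_n .
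\]
Let $n\to\infty$ and use the symmetry in $x$ and $x'$. By backward martingale
convergence, the conditional expectation of $f$ given
$\mathcal T=\bigcap_n\sigma(x_j:j>n)$ is constant. Such $f$ span a dense subspace
of $L^1(\mu)$, so $\mathcal T$ is trivial. A tail event of $\mathfrak S$ is
unaffected by deleting finitely many points, and therefore belongs to
$\mathcal T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Estimates of the Stieltjes transform}\label{s:5}

\subsection{Proof of Lemma~\ref{l:law}}

We follow the method of \cite{BMP}. We may assume that $p$ is an even integer.
Write $x=\xi^N$, $\eta=\im z$, $G=G^N(z)$, and $G_0=G_0^N(z)$, and put
\[
Q=G^2-G_0^2=G^2-z-\eps^2z^2,\qquad S=\sum_k(x_k-z)^{-2}.
\]
Symmetrizing the double sum and using $2\eps N=N^{2/3}$, we find
\[
\sum_k\frac{2b_k^N(x)}{x_k-z}=-\frac\beta2(Q-S).
\]
Apply \eqref{e:ibp} to $f=\Phi/(x_k-z)$ with $\Phi=|Q|^{p-2}\overline Q$, and
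sum over $k$. This gives
\[
\frac\beta2\,\E[|Q|^p]
=\E\Big[\Big(\frac\beta2-1\Big)\Phi S+\sum_k\frac{\partial_k\Phi}{x_k-z}\Big].
\]
We have $\sum_k|x_k-z|^{-2}\le\im G/\eta\le|G|/\eta$ and
$|\partial_k\Phi|\le2p\,|Q|^{p-2}|G|\,|x_k-z|^{-2}$. Hence
\[
\E[|Q|^p]\le C_p\,\E\Big[|Q|^{p-1}\frac{|G|}\eta+|Q|^{p-2}\frac{|G|^2}{\eta^2}\Big].
\]
All terms are finite, so H\"older's inequality gives
$\|Q\|_p\le C_p\|G\|_p/\eta$.

For $-\eps^{-2}\le\re z\le0$ we have $\arg G_0\in[\pi/4,3\pi/4]$, while
$\arg G\in(0,\pi)$. The angle between $G$ and $G_0$ is thus at most $3\pi/4$, and
\[
|G+G_0|\ge\tfrac13(|G|+|G_0|)\ge\tfrac16\max\{|G-G_0|,|G_0|\}.
\]
Put $D=\|G-G_0\|_p$. Since $Q=(G-G_0)(G+G_0)$, we obtain
\[
\tfrac1{12}D(D+|G_0|)\le\|Q\|_p\le C_p(D+|G_0|)/\eta .
\]
Dividing by $D+|G_0|$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{p:rig}}

By Lemma~\ref{l:law} at $z=\ii$ and Fatou's lemma,
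$\sum_k(1+\xi_k^2)^{-1}<\infty$ almost surely. Hence $\xi_k\to-\infty$, and
$\lim_n\limsup_N\PP(\xi_n^N\ge-R)=0$ for each $R$. For $R\ge1$,
\[
\sum_{k:\ |\xi_k^N|\ge R}\frac1{1+(\xi_k^N)^2}\le\frac2R\im G^N(\ii R).
\]
By Lemma~\ref{l:law}, the expectation of the right-hand side has upper limit at
most $CR^{-1/2}$ as $N\to\infty$. These two facts prove \thetag{1}.

By \thetag{1}, $G^N(z)-G^N(z')$ converges in probability to
$\sum_k((\xi_k-z)^{-1}-(\xi_k-z')^{-1})$. Also
$\limsup_N\|G^N(\ii R)-\sqrt{\ii R}\|_2\le C/R$. Taking $z'=\ii R$ with $R$
large, we see that $G^N(z)$ is Cauchy in probability. By \thetag{1} again, its
limit has the form
\[
G(z)=c+\sum_k\Big(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\Big)
\]
with a real random constant $c$. Fatou's lemma gives
\begin{equation}\label{e:lim}
\|G(z)-\sqrt z\|_p\le C_p/\im z\qquad(\re z\le0,\ \im z>0).
\end{equation}

To count the points we use Pleijel's contour argument \cite{Pl}. For $r\ge2$,
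let $n(r)$ be the number of $\xi_k$ in $[-r,0]$, with points at the ends counted
with weight $1/2$. Let $\Gamma$ be the polygonal path through $0$, $\ii r$,
$-r+\ii r$, and $-r$. Integrating term by term, we get
\[
\pi n(r)-\tfrac23r^{3/2}=-\int_\Gamma\im\big((G(z)-\sqrt z)\,dz\big).
\]
Put $\eta=r^{-1/2}$. By \eqref{e:lim}, the part of $\Gamma$ with $\im z\ge\eta$
contributes $O(\log r)$ in $L^p$.

Two vertical segments remain, at $v=0$ and $v=-r$. On them only the real part of
the integrand matters. For real $s$ and $0<y<\eta$,
\[
\Big|\frac s{s^2+y^2}-\frac s{s^2+\eta^2}\Big|
\le\frac{|s|}{s^2+y^2}\cdot\frac{\eta^2}{s^2+\eta^2}.
\]
Take $s=\xi_k-v$, integrate in $y$, and sum over $k$. This gives
\[
\int_0^\eta|\re G(v+\ii y)|\,dy
\le\eta\,|\re G(v+\ii\eta)|+\frac\pi2\,\eta\im G(v+\ii\eta).
\]
The right-hand side is $O(1)$ in $L^p$ by \eqref{e:lim}, and the contribution of
$\sqrt z$ is also $O(1)$. Taking $r=|a_m|$, we conclude that
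$\|n(|a_m|)-m\|_6\le C\log m$ for $m\ge2$.

By the Borel--Cantelli lemma, almost surely $|n(|a_m|)-m|\le m^{1/4}$ for all
large $m$. Only finitely many $\xi_k$ are nonnegative. So $\xi_k$ lies between
two of the points $a_m$ with $m=k+O(k^{1/4})$. Therefore
$\xi_k-a_k=O(k^{-1/12})$, which proves \thetag{2}.

Now $G_\xi$ is defined, and $G-G_\xi$ does not depend on $z$. As $R\to\infty$,
$G_\xi(\ii R)-\sqrt{\ii R}\to0$ by dominated convergence in \eqref{e:Gx}, and
$G(\ii R)-\sqrt{\ii R}\to0$ in probability by \eqref{e:lim}. Hence $G=G_\xi$,
which proves \thetag{3}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
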